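\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Twistor lines as extremal discs]{Twistor lines as extremal discs in the Deligne--Hitchin twistor space}
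\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the energy of a holomorphic section of the Deligne--Hitchin moduli space in terms of its monodromy along the unit circle, and we prove that the bound is attained exactly by the twistor lines. This holds in every rank and separates the twistor lines, with a gap, from all other irreducible real sections. It comes from a Jensen formula valid on every hyper-K\"ahler manifold with a Hamiltonian rotating circle action. Without any circle action, we determine the K\"ahler forms of every hyper-K\"ahler component of real sections by explicit potentials and prove a maximum principle on such components. For a compact hyper-K\"ahler manifold it follows that the twistor lines form the only compact one. In contrast, monopole moduli spaces give complete families of real sections in the singular twistor space of an elliptic curve.
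\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a compact Riemann surface. Deligne and Simpson \cite{Si} built the twistor space of Hitchin's moduli space of solutions of the self-duality equations \cite{Hi87} out of $\lambda$-connections. The result is a complex space $\mathcal M_{DH}\to\C P^1$ with a real structure, and each solution of the equations is a real holomorphic section, called a twistor line. Simpson asked whether there are any other real sections. There are \cite{BiHR,HH}, and so one needs a way to recognise the twistor lines among them.

In rank two, Biswas, Heller and R\"oser \cite{BiHR} do this by a sign together with the solvability of a Birkhoff factorization at every point of $\Sigma$. Beck, Heller and R\"oser \cite{BeHR} proposed to use a single number instead, the energy $\mathcal E(s)$ of the section. It is non-positive on twistor lines, and they showed that it is positive on examples from \cite{BiHR,HH}. Further sections of large energy were found in \cite{HSW}. The value of the energy does not decide the question, however: Heller's grafting sections \cite{He} have the same Higgs bundle and the same energy as the twistor line of the uniformization of $\Sigma$.

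Our main result says that the energy does decide it, in every rank, once it is compared with the right quantity. For a flat connection $\nabla$ let $\mathcal H(\nabla)$ be the suitably normalised infimum of the Dirichlet energies of equivariant maps to $\SL(n,\C)/\SU(n)$. We prove that every irreducible holomorphic section $s$ over the closed unit disc, with flat connections $\nabla^\lambda$, satisfies
\[
\Re\mathcal E(s)\ \geq\ -\frac1{2\pi}\int_0^{2\pi}\mathcal H\big(\nabla^{e^{i\theta}}\big)\,d\theta ,
\]
and that equality holds if and only if $s$ is a twistor line (Theorem \ref{thm:main}). No reality condition is assumed. Thus the twistor line through a stable Higgs bundle is the unique solution of an extremal problem for holomorphic discs. Moreover, all other real sections through that Higgs bundle miss the bound by a definite amount (Theorem \ref{thm:gap}). In this sense Simpson's question has an affirmative answer below a threshold. The difference of the two sides is a weighted area of the disc which $s$ traces out in Hitchin's moduli space. This Jensen formula holds for every hyper-K\"ahler manifold with a Hamiltonian rotating circle action (Theorem \ref{thm:jensen}).

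The second aim of the paper concerns the geometry of the other components of real sections. It is shown in \cite[\S3.4]{BeHR} that on a hyper-K\"ahler component the energy is a K\"ahler potential for the complex structures moved by the circle action. We drop the circle action and treat all complex structures: each K\"ahler form of such a component differs from the pull-back of the original one by $i\partial\bar\partial$ of another weighted area (Theorem \ref{thm:potential}). We deduce that the area of sections has no local maximum except on twistor lines (Theorem \ref{thm:max}). For a compact hyper-K\"ahler manifold this singles out the twistor lines as the only compact hyper-K\"ahler component, of any signature.

Two families of examples delimit these results. In rank four the energy of a real section can be smaller than, equal to or larger than that of the twistor line with the same Higgs bundle, so the mean over the circle cannot be replaced by the value at the centre. Over an elliptic curve, where the moduli space is an orbifold, the moduli spaces of magnetic monopoles appear as complete families of real sections of full dimension.

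We should say what is not achieved. The criterion is not purely complex analytic, since $\mathcal H$ is defined by a Dirichlet principle. We do not classify the components of real sections, and we do not decide whether the manifolds of \cite{He} are complete.

The idea of describing a distinguished family of discs by an extremal property is modelled on the work of Lempert \cite{Le} and Donaldson \cite{Do02} on the complex Monge--Amp\`ere equation. The elementary area identity we start from has a counterpart, with the opposite orientation, for the spheres of Chen and Li \cite{CL}. Our potentials are related to the twistor sigma model of Adamo, Mason and Sharma \cite{AMS}, whose action computes a K\"ahler potential in local twistor coordinates. The volume of curves in a twistor space is known to be plurisubharmonic \cite{KV,Ve}. That fact does not give our maximum principle, because the real sections form a totally real subspace of the space of all sections.

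The paper is organised as follows. Section \ref{sec:setup} fixes conventions. In Section \ref{sec:ineq} we state the main theorems and prove the inequality by gauge theory. Section \ref{sec:jensen} contains the Jensen formula and completes the proofs. The potentials and the maximum principle are the subject of Section \ref{sec:pot}, and the examples are given in Section \ref{sec:ex}.

\section{The Deligne--Hitchin moduli space and its sections}\label{sec:setup}

\subsection{Sections of twistor spaces}
Let $(M^{4k};g,I_1,I_2,I_3)$ be a connected hyper-K\"ahler manifold, not necessarily complete. Put $\omega_j=g(I_j\cdot,\cdot)$ and $\omega_\C=\omega_2+i\omega_3$. For $x\in\R^3$ we write $I_x=\sum x_jI_j$ and $\omega_x=\sum x_j\omega_j$. The unit sphere $S^2$ carries its round area form $dA$ and the complex structure $y\mapsto x\times y$ on $T_xS^2$. We identify it with $\C P^1$ by
\begin{equation}\label{eq:stereo}
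\lambda=\frac{x_2+ix_3}{1+x_1},\qquad\text{so that}\qquad x_1=\frac{1-|\lambda|^2}{1+|\lambda|^2},\quad x_2+ix_3=\frac{2\lambda}{1+|\lambda|^2}.
\end{equation}
The twistor space \cite{HKLR} is $Z=M\times S^2$, with the complex structure $I_x$ along $M\times\{x\}$. Its real structure $\tau$ is the antipodal map $\lambda\mapsto-\bar\lambda^{-1}$ of the second factor. The form
\[
\omega(\lambda)=\omega_\C-2\lambda\,\omega_1-\lambda^2\,\overline{\omega_\C}
\]
has type $(2,0)$ on the fibre over $\lambda$.

A holomorphic section $s$ of $Z$ over an open subset of $S^2$ is the graph of a map $u$ to $M$ with
\begin{equation}\label{eq:CR}
du(x\times y)=I_x\,du(y),\qquad y\in T_xS^2 .
\end{equation}
The section is a \emph{twistor line} if $u$ is constant. A global section is \emph{real} if $u(-x)=u(x)$. By \eqref{eq:CR} the map $u$ is weakly conformal, and its area form is $e\,dA$, where $e=|du(y)|^2$ for any unit vector $y$. We write $u_\lambda=\partial u/\partial\lambda$.

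\begin{lemma}\label{lem:basic}
Let $u$ satisfy \eqref{eq:CR} and let $\xi$ be a vector field along $u$. Then
\begin{gather}
u^*\omega_j=x_j\,e\,dA,\qquad j=1,2,3,\label{eq:area}\\
\omega(\lambda)(\xi,du)\wedge d\lambda=0.\label{eq:type}
\end{gather}
\end{lemma}

\begin{proof}
For a unit vector $y\in T_xS^2$ we have
\[
u^*\omega_j(y,x\times y)=g(I_j\,du(y),I_x\,du(y))=x_je .
\]
By \eqref{eq:CR} the vector $\partial u/\partial\bar\lambda$ has type $(0,1)$ for $I_x$, so $\omega(\lambda)$ annihilates it. This is \eqref{eq:type}.
\end{proof}

The normal bundle of a twistor line is $\mathcal O(1)^{2k}$. Consequently the global sections near it are parametrised by their values at $0$ and $\infty$, and the real ones among them are twistor lines; see \cite[\S3(F)]{HKLR} and \cite[\S4]{Si}.

\subsection{The Deligne--Hitchin moduli space}
Let $\Sigma$ have genus at least two, and equip the trivial bundle of rank $n\geq2$ with its standard hermitian metric. For a matrix valued $(1,0)$-form $\beta$ put $\|\beta\|^2=i\int_\Sigma\tr(\beta\wedge\beta^*)$. Let $\mathcal M_{SD}$ be the moduli space of irreducible solutions $(\nabla,\Phi)$ of the $\SU(n)$ self-duality equations
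\[
F^\nabla+[\Phi\wedge\Phi^*]=0,\qquad\bar\partial^\nabla\Phi=0 .
\]
Its tangent vectors are represented by variations $(\gamma,\beta)$ of $(\bar\partial^\nabla,\Phi)$. Its hyper-K\"ahler structure \cite{Hi87} is induced by the quadratic form $2\|\gamma^*\|^2+2\|\beta\|^2$ and by
\[
I_1(\gamma,\beta)=(i\gamma,i\beta),\qquad I_2(\gamma,\beta)=(i\beta^*,-i\gamma^*),\qquad I_3=I_1I_2 .
\]
With these conventions
\begin{equation}\label{eq:omegaC}
\omega_\C\big((\gamma,\beta),(\gamma',\beta')\big)=2\int_\Sigma\tr(\beta\wedge\gamma'-\beta'\wedge\gamma).
\end{equation}

The Deligne--Hitchin moduli space is obtained by gluing the moduli spaces of $\SL(n,\C)$ $\lambda$-connections on $\Sigma$ and on $\overline\Sigma$. Unless stated otherwise, $\mathcal M_{DH}$ denotes its stable locus, so that all sections are irreducible. By \cite[\S4]{Si}, the map
\[
\big((\nabla,\Phi),\lambda\big)\longmapsto\big[\bar\partial^\nabla+\lambda\Phi^*,\ \lambda\partial^\nabla+\Phi,\ \lambda\big]
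\]
identifies the twistor space of $\mathcal M_{SD}$ with $\mathcal M_{DH}$. The fibre over $0$ is the moduli space of stable Higgs bundles. Over $\C^*$, monodromy identifies $\mathcal M_{DH}$ with the product of $\C^*$ and the irreducible locus of the affine character variety $\mathcal M_B$.

Near $\lambda=0$ a holomorphic section $s$ lifts to a family of flat connections
\begin{equation}\label{eq:lift}
\nabla^\lambda=\lambda^{-1}\Phi+\nabla+\lambda A_1+\lambda^2A_2+\dots,
\end{equation}
where $\Phi$ has type $(1,0)$. Let $\Psi$ be the $(0,1)$-part of $A_1$. The \emph{energy} of $s$ is
\begin{equation}\label{eq:energy}
\mathcal E(s)=\frac1{2\pi i}\int_\Sigma\tr(\Phi\wedge\Psi).
\end{equation}
It is holomorphic in $s$ and invariant under gauge transformations which are holomorphic at $\lambda=0$; see \cite[\S2.1]{BeHR}. The invariance uses only $\bar\partial^\nabla\Phi=0$ and Stokes' theorem, and so it does not depend on stability.

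\section{The energy inequality}\label{sec:ineq}

\subsection{The defect of a holomorphic disc}
Let $\nabla$ be a flat $\SL(n,\C)$-connection. A hermitian metric $h$ of determinant one gives a unique splitting $\nabla=\nabla_h+\Phi_h+\Phi_h^{*_h}$, with $\nabla_h$ unitary and $\Phi_h$ of type $(1,0)$. Up to a constant factor, $\|\Phi_h\|_h^2$ is the Dirichlet energy of the equivariant map to $\SL(n,\C)/\SU(n)$ defined by $h$. We set
\[
\mathcal H(\nabla)=\frac1{2\pi}\inf_h\|\Phi_h\|^2_h .
\]
This depends only on the monodromy of $\nabla$. If $\nabla$ is irreducible, the infimum is attained by the harmonic metric \cite{Do87,Co}. Hence a solution $(\nabla,\Phi)$ of the self-duality equations, with twistor line $s$, satisfies
\begin{equation}\label{eq:Htw}
\mathcal H(\lambda^{-1}\Phi+\nabla+\lambda\Phi^*)=\frac1{2\pi}\|\Phi\|^2=-\mathcal E(s)\qquad\text{for }|\lambda|=1 .
\end{equation}

\begin{definition}
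A \emph{disc} is a holomorphic section of a twistor space over a neighbourhood of $\overline\D=\{|\lambda|\le1\}$. The \emph{defect} of a disc $s$ in $\mathcal M_{DH}$ is
\[
\mathcal D(s)=\Re\mathcal E(s)+\frac1{2\pi}\int_0^{2\pi}\mathcal H\big(s(e^{i\theta})\big)\,d\theta .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Every disc $s$ in $\mathcal M_{DH}$ satisfies $\mathcal D(s)\geq0$. Equality holds if and only if $s$ agrees on $\overline\D$ with a twistor line.
\end{theorem}

By the identity theorem this has the following consequence.

\begin{corollary}
A global holomorphic section of $\mathcal M_{DH}$, real or not, is a twistor line if and only if its defect vanishes. The twistor line through a stable Higgs bundle $p$ is the unique minimiser of $\mathcal D$ among the discs with $s(0)=p$.
\end{corollary}

The minimiser is stable, and it is isolated by a gap among real sections. Note that the next statement assumes no bound on the monodromy.

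\begin{theorem}\label{thm:gap}
\begin{enumerate}
\item[(i)] Let $s_j$ be discs in $\mathcal M_{DH}$ such that $\mathcal D(s_j)\to0$ and $s_j(0)$ converges to a stable Higgs bundle $p$. Then $s_j$ converges to the twistor line through $p$, locally uniformly on the open unit disc.
\item[(ii)] For every compact set $K$ of stable Higgs bundles there is $\varepsilon>0$ such that every real section $s$ with $s(0)\in K$ and $\mathcal D(s)<\varepsilon$ is a twistor line.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{ss:proofs}.

\subsection{A gauge-theoretic proof of the inequality}
The inequality alone has a direct proof, which also covers reducible connections and unstable Higgs bundles.

\begin{proposition}\label{prop:gauge}
Let $\nabla^\lambda$ be any family of flat $\SL(n,\C)$-connections of the form \eqref{eq:lift}, convergent for $0<|\lambda|<R$ with $R>1$. Then the energy \eqref{eq:energy} satisfies
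\[
\Re\mathcal E+\frac1{2\pi}\int_0^{2\pi}\mathcal H\big(\nabla^{e^{i\theta}}\big)\,d\theta\geq0 .
\]
\end{proposition}

\begin{proof}
Let $h_\lambda$, $|\lambda|=1$, be a smooth loop of metrics of determinant one, and let $\Phi_\lambda$ be the $(1,0)$-form defined by $\nabla^\lambda$ and $h_\lambda$. The Iwasawa decomposition of the loop group \cite[Theorem 8.1.1]{PS} gives $h_\lambda=b_\lambda^*b_\lambda$, where $b\colon\Sigma\times\overline\D\to\SL(n,\C)$ is smooth and is holomorphic in $\lambda\in\D$. Gauging by $b^{-1}$ preserves the form \eqref{eq:lift} and the energy. We may therefore assume that every $h_\lambda$ is the standard metric.

Writing $\nabla^\lambda=d+B_\lambda$, we then have $2\Phi_\lambda=B_\lambda^{1,0}+(B_\lambda^{0,1})^*$. The coefficient of $\lambda^{-1}$ in the Fourier series of this loop is $\Phi+\Psi^*$. Bessel's inequality yields
\begin{equation}\label{eq:bessel}
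\frac1{2\pi}\int_0^{2\pi}\|\Phi_{e^{i\theta}}\|^2d\theta\ \geq\ \tfrac14\|\Phi+\Psi^*\|^2
=\tfrac14\|\Phi-\Psi^*\|^2-2\pi\Re\mathcal E\ \geq\ -2\pi\Re\mathcal E .
\end{equation}

It remains to choose the loop $h_\lambda$, in the original gauge. Take a $C^1$-dense sequence of smooth metrics $h_1,h_2,\dots$. The continuous functions $\lambda\mapsto\min_{l\leq m}\|\Phi_{h_l}\|^2_{h_l}$ on the circle decrease to $2\pi\mathcal H(\nabla^\lambda)$ as $m\to\infty$. Fix $m$ and $\epsilon>0$. Cut the circle into finitely many arcs, on each of which one of the $h_l$ realises the minimum up to $\epsilon$, and join these metrics by fixed smooth paths over very short arcs. No derivative in $\lambda$ enters $\|\Phi_\lambda\|$, so the short arcs contribute arbitrarily little. Now apply \eqref{eq:bessel}, and let $\epsilon\to0$ and $m\to\infty$.
\end{proof}

\section{Interpretation of the defect via hyper-K\"ahler geometry}\label{sec:jensen}

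\subsection{The Jensen formula}
Let $M$ be a hyper-K\"ahler manifold with a rotating circle action which has a real moment map $\mu$. We only use that its generator $X$ satisfies
\[
\mathcal L_X\omega_\C=i\,\omega_\C,\qquad\iota_X\omega_1=-d\mu .
\]
For a section $s$ defined near $0$ and given by $u$, put
\begin{equation}\label{eq:res}
\mathcal R(s)=\mu(u(0))+\tfrac12\,\omega_\C\big(X,u_\lambda(0)\big).
\end{equation}
Up to normalisation, this is the expression found in \cite[\S3.2]{BeHR} for the residue along $s$ of Hitchin's meromorphic connection \cite{Hi13} on the hyperholomorphic line bundle. We will not need the line bundle itself.

\begin{theorem}\label{thm:jensen}
Every disc $s$ in the twistor space of $M$ satisfies
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}\mu\big(u(e^{i\theta})\big)\,d\theta
=\Re\mathcal R(s)+\frac1{2\pi}\int_\D\frac{1-|\lambda|^2}{1+|\lambda|^2}\;e\,dA .
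\end{equation}
In particular $\Re\mathcal R(s)$ is at most the mean of $\mu$ over the boundary of the disc, with equality exactly for twistor lines.
\end{theorem}

\begin{proof}
Let $\sigma=u^*(\iota_X\omega_\C)$ and $m=\mu\circ u$. Equation \eqref{eq:type} with $\xi=X$ reads
\[
(\sigma+2\lambda\,dm-\lambda^2\bar\sigma)\wedge d\lambda=0 .
\]
Division by $\lambda^2$ gives
\[
2\,dm\wedge\frac{d\lambda}\lambda=\sigma\wedge d(\lambda^{-1})+\bar\sigma\wedge d\lambda .
\]
Put $f=\lambda^{-1}-\bar\lambda$ and $\theta=\arg\lambda$. Taking imaginary parts we obtain
\begin{equation}\label{eq:pointwise}
2\,dm\wedge d\theta=\Im(\sigma\wedge df)=\Im\big(f\,d\sigma-d(f\sigma)\big).
\end{equation}
Cartan's formula and \eqref{eq:area} give $d\sigma=i\,u^*\omega_\C=i(x_2+ix_3)\,e\,dA$. By \eqref{eq:stereo} we have $f\cdot(x_2+ix_3)=2x_1$. Hence $f\,d\sigma=2i\,x_1e\,dA$.

Integrate \eqref{eq:pointwise} over $\{\epsilon\leq|\lambda|\leq1\}$ and let $\epsilon\to0$. The left hand side tends to $2\int_0^{2\pi}m(e^{i\theta})\,d\theta-4\pi m(0)$. Since $f$ vanishes on the unit circle, the term $-d(f\sigma)$ contributes
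\[
\lim_{\epsilon\to0}\oint_{|\lambda|=\epsilon}f\sigma=2\pi i\,\omega_\C\big(X,u_\lambda(0)\big).
\]
Therefore
\[
2\int_0^{2\pi}m(e^{i\theta})\,d\theta-4\pi m(0)=2\int_\D x_1e\,dA+2\pi\Re\omega_\C\big(X,u_\lambda(0)\big),
\]
which is \eqref{eq:jensen}. The weight $x_1$ is positive on $\D$, so the last integral in \eqref{eq:jensen} vanishes only if $u$ is constant.
\end{proof}

\subsection{Relation to the energy}
On $\mathcal M_{SD}$ the circle acts by $\Phi\mapsto e^{i\theta}\Phi$, so that $X=(0,i\Phi)$ and $\mu=\|\Phi\|^2$.

\begin{corollary}\label{cor:defect}
Every disc $s$ in $\mathcal M_{DH}$ satisfies
\[
\mathcal D(s)=\frac1{4\pi^2}\int_\D\frac{1-|\lambda|^2}{1+|\lambda|^2}\;e\,dA=\frac1{4\pi^2}\int_\D u^*\omega_1 .
\]
\end{corollary}

\begin{proof}
We first check that $\mathcal R=-2\pi\mathcal E$; this is the computation of \cite[\S3.3]{BeHR} in our conventions. Choose the lift \eqref{eq:lift} so that the standard metric is harmonic for the Higgs bundle $s(0)$. The derivative of $u$ at $0$ along the real axis is the difference between the derivatives of $s$ and of the twistor line through $s(0)$. It is represented by a pair $(\gamma,\beta)$ with $\gamma=\Psi-\Phi^*$. As $\omega_\C$ annihilates $\partial u/\partial\bar\lambda$ at $0$, equations \eqref{eq:omegaC} and \eqref{eq:res} give
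\[
\mathcal R(s)=i\int_\Sigma\tr(\Phi\wedge\Phi^*)+i\int_\Sigma\tr\big(\Phi\wedge(\Psi-\Phi^*)\big)=-2\pi\,\mathcal E(s).
\]
For $|\lambda|=1$ the point $s(\lambda)$ lies on the twistor line of $u(\lambda)$. Thus $\mu(u(\lambda))=2\pi\mathcal H(s(\lambda))$ by \eqref{eq:Htw}. The claim now follows from \eqref{eq:jensen} and \eqref{eq:area}.
\end{proof}

\begin{remark}
The associated family of an equivariant harmonic map to $\SU(n)$ is unitary along the unit circle, where $\mathcal H$ therefore vanishes. If the family defines an irreducible disc, Corollary \ref{cor:defect} expresses the energy of the harmonic map as the symplectic area of a disc in $\mathcal M_{SD}$ with boundary on the locus $\Phi=0$.
\end{remark}

\subsection{Proofs}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integrand in Corollary \ref{cor:defect} is non-negative, and it vanishes identically if and only if $u$ is constant on $\D$.
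\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(i) Let $u_j$ be the maps to $\mathcal M_{SD}$ given by $s_j$, with area densities $e_j$. Choose $\delta>0$ such that the closed ball of radius $3\delta$ about $p$ is compact. Fix $r<r'<1$ and write $\D_r=\{|\lambda|<r\}$. Corollary \ref{cor:defect} gives $\int_{\D_{r'}}e_j\,dA\to0$. The Lipschitz functions
\[
\psi_j=\min\{\operatorname{dist}(u_j,p),2\delta\}
\]
satisfy $|d\psi_j|^2\leq e_j$. By the Poincar\'e inequality, every subsequence has a further subsequence along which $\psi_j$ converges in $L^2(\D_{r'})$ to a constant $c$. It suffices to show that along it $\psi_j\to0$ uniformly on $\overline\D_r$.

We claim that if $\lambda_j\in\overline\D_r$ and $\psi_j(\lambda_j)\to t\leq\delta$ along a subsequence, then $t=c$. Suppose not. Choose $\rho>0$ smaller than $\delta$, than $|t-c|/3$, and than the spherical distance from $\D_r$ to $\partial\D_{r'}$. Let $B_j$ be the ball of radius $\rho$ about $s_j(\lambda_j)$ for the product metric on $\mathcal M_{SD}\times S^2$, which is hermitian. For large $j$ these balls lie in a fixed compact set. The intersection $s_j(\D_{r'})\cap B_j$ is a closed complex curve in $B_j$ through the centre. By Lelong's lower bound for the area of analytic sets \cite[\S15]{Ch}, applied in finitely many charts, its area is bounded below by a positive constant independent of $j$.

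On the other hand, for large $j$ this curve lies over $\Omega_j=\{\lambda\in\D_{r'}:|\psi_j-c|\geq\rho\}$. Its area is therefore at most $\int_{\Omega_j}(1+e_j)\,dA$, which tends to $0$. This proves the claim.

Taking $\lambda_j=0$ gives $c=0$. If $\max_{\overline\D_r}\psi_j\geq t$ for some $t\in(0,\delta]$ and infinitely many $j$, the intermediate value theorem provides points with $\psi_j(\lambda_j)=t$, contrary to the claim.

(ii) Otherwise there are real sections $s_j$, none of them a twistor line, with $\mathcal D(s_j)\to0$ and $s_j(0)\to p\in K$. Let $s_p$ be the twistor line through $p$. By (i), $s_j\to s_p$ uniformly on $|\lambda|\leq\frac12$, and by reality also on $|\lambda|\geq2$. Embed $\mathcal M_B$ in an affine space. The difference of the monodromies of $s_j$ and $s_p$ is then a vector valued holomorphic function on $\C^*$. By the maximum principle it tends to $0$ uniformly on $\frac12\leq|\lambda|\leq2$. Hence $s_j\to s_p$ uniformly on $\C P^1$. But real sections close to a twistor line are twistor lines, which is a contradiction.
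\end{proof}

\section{The area and the geometry of other components}\label{sec:pot}

In this section $M^{4k}$ is any connected hyper-K\"ahler manifold. By \cite[Theorem 3.3]{HKLR}, the real sections of its twistor space with normal bundle $\mathcal O(1)^{2k}$ form a manifold of dimension $4k$ with a hyper-K\"ahler structure, possibly of indefinite signature. We call a connected component $N$ of this manifold a \emph{hyper-K\"ahler component}. Its structure is determined as follows: for each $v\in S^2$ the evaluation map $\ev_v\colon N\to M$, $u\mapsto u(v)$, is a local biholomorphism for the complex structures $I_v$, and
\begin{equation}\label{eq:HKLR}
\ev_v^*\omega_y=\omega_y^N\qquad\text{for }y\perp v .
\end{equation}
The twistor lines form one such component.

\subsection{K\"ahler potentials}
Equation \eqref{eq:HKLR} does not compare $\ev_v^*\omega_v$ with $\omega^N_v$. To do so we use the Legendre function of the second kind
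\[
Q(t)=\frac t2\log\frac{1+t}{1-t}-1,\qquad\int_{-1}^1Q(t)\,dt=-1 .
\]
For a real section put
\[
\mathcal A=\int_{S^2}e\,dA,\qquad P_v=\int_{S^2}Q(x\cdot v)\,e(x)\,dA(x).
\]
Thus $\mathcal A$ is the area of $u\colon S^2\to M$. Since $Q$ is integrable, these are smooth functions on $N$, and
\begin{equation}\label{eq:mean}
\int_{S^2}P_v\,dA(v)=-2\pi\mathcal A .
\end{equation}

\begin{theorem}\label{thm:potential}
On every hyper-K\"ahler component $N$ and for every $v\in S^2$,
\[
\omega_v^N=\ev_v^*\omega_v+\frac i{2\pi}\,\partial\bar\partial P_v ,
\]
where $\partial$ and $\bar\partial$ refer to $I_v$.
\end{theorem}

\begin{proof}
After rotating $(I_1,I_2,I_3)$ we may assume that $v$ is the point $\lambda=0$, and we write $P=P_v$. Define real functions $f_j$ on $\C^*$ by
\[
\sum_jf_j\,\omega_j=-\tfrac12\Re\big((\lambda^{-1}+\bar\lambda)\,\omega_\C\big)-\log|\lambda|\;\omega_1 .
\]
They parametrise a catenoid with Gau\ss\ map $x$ (compare \cite{Hi82}), and they are odd under the antipodal map. By direct differentiation and by \eqref{eq:stereo},
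\begin{equation}\label{eq:cat}
\sum_jdf_j\otimes\omega_j=\tfrac12\Re\Big(\frac{d\lambda}{\lambda^2}\otimes\omega(\lambda)\Big),\qquad\sum_jf_jx_j=Q(x_1).
\end{equation}
As $Q$ and $e$ are even, \eqref{eq:area} gives $P=2\int_\D\sum_jf_j\,u^*\omega_j$.

A tangent vector $\xi$ to $N$ is an even vector field along $u$. The derivative of $u^*\omega_j$ in this direction is $d\kappa_j$, where $\kappa_j=\omega_j(\xi,du)$. By \eqref{eq:type} and \eqref{eq:cat} we have $\sum df_j\wedge\kappa_j=0$. Hence
\[
dP(\xi)=2\int_\D d\kappa,\qquad\kappa=\sum_jf_j\kappa_j .
\]
The antipodal map changes the sign of $\kappa$ and preserves the orientation of the unit circle. So the integral of $\kappa$ over that circle is zero, and Stokes' theorem leaves
\[
dP(\xi)=-2\lim_{\epsilon\to0}\oint_{|\lambda|=\epsilon}\kappa=\Re\big(2\pi i\,\omega_\C(\xi(0),u_\lambda(0))\big)=2\pi\Im\alpha(\xi),
\]
where $\alpha(\xi)=\omega_\C(u_\lambda(0),\xi(0))$. The form $\alpha$ has type $(1,0)$ on $(N,I_1)$, and therefore $\alpha=\frac i\pi\partial P$.

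Now \eqref{eq:HKLR} says that $\ev_\lambda^*\omega(\lambda)=\omega^N(\lambda)$ for all $\lambda\in\C$. Apply $\partial/\partial\lambda$ at $\lambda=0$. Since $\omega_\C$ is closed, Cartan's formula gives
\[
d\alpha-2\ev_0^*\omega_1=-2\,\omega_1^N .
\]
The theorem follows from $d\alpha=-\frac i\pi\partial\bar\partial P$.
\end{proof}

\subsection{A maximum principle}
Let $\xi$ be a tangent vector to $N$, and put $\xi_0=\xi$ and $\xi_j=I_j\xi$. For a function $\phi$ on $N$ we define, using the Levi-Civita connection of $g^N$,
\[
L_\xi\phi=\sum_{a=0}^3\Hess\phi(\xi_a,\xi_a).
\]
A sum of this kind is the trace of a quadratic form on $\mathbb H$. It does not change if $1,I_1,I_2,I_3$ is replaced by another orthonormal basis of the quaternions.

\begin{theorem}\label{thm:max}
On every hyper-K\"ahler component $N$,
\begin{equation}\label{eq:bochner}
L_\xi\mathcal A=2\int_{S^2}\big|d\ev_v(I_y\xi)-I_y\,d\ev_v(\xi)\big|^2\,dA(v),
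\end{equation}
where $y$ is any unit vector orthogonal to $v$. If $\mathcal A$ has a local maximum on $N$, then $N$ is the component of twistor lines.
\end{theorem}

\begin{proof}
Evaluating Theorem \ref{thm:potential} on $(\xi,I_v\xi)$ gives
\[
g^N(\xi,\xi)=|d\ev_v(\xi)|^2+\frac1{4\pi}\big(\Hess P_v(\xi,\xi)+\Hess P_v(I_v\xi,I_v\xi)\big).
\]
Add the same equation for $I_y\xi$. The result is
\[
-\frac1{4\pi}L_\xi P_v=|d\ev_v(\xi)|^2+|d\ev_v(I_y\xi)|^2-2g^N(\xi,\xi).
\]
By \eqref{eq:HKLR},
\[
g^N(\xi,\xi)=\omega_y^N(\xi,I_y\xi)=g\big(I_y\,d\ev_v(\xi),d\ev_v(I_y\xi)\big).
\]
Hence $-\frac1{4\pi}L_\xi P_v$ is the square appearing in \eqref{eq:bochner}. Integration over $v$ and \eqref{eq:mean} prove that formula.

Suppose that $\mathcal A$ has a local maximum. Near it choose a frame $\xi^1,\dots,\xi^k$ of $TN$ over $\mathbb H$. Whatever the signature of $g^N$, the operator $\sum_lL_{\xi^l}$ is elliptic and has no term of order zero. By \eqref{eq:bochner} and the strong maximum principle, $\mathcal A$ is constant on an open set $U$. Then \eqref{eq:bochner} shows that on $U$ every $\ev_v$ is holomorphic for all three complex structures.

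For $y\in T_vS^2$ let $\eta(y)$ be the vector field on $U$ whose value at $u$ is $(d\ev_v)^{-1}du(y)$. It is the velocity of a family of triholomorphic local diffeomorphisms. So it preserves $I_1,I_2,I_3$, which means that $\nabla\eta(y)$ commutes with them. By \eqref{eq:CR} we have $\eta(v\times y)=I_v\eta(y)$. Thus $\nabla\eta(y)$ and $I_v\nabla\eta(y)$ both commute with $I_y$, and this forces $\nabla\eta(y)=0$.

Parallel vector fields commute. The Maurer--Cartan equation of the family $\ev_v$ therefore says that $\eta$ is closed as a $1$-form on $S^2$. At a fixed $u\in U$ we may write $\eta=dw$ with $w\colon S^2\to T_uN$. The map $w$ solves \eqref{eq:CR} for the flat space $T_uN$, whose twistor space is the total space of $\mathcal O(1)^{2k}$. The sections of this bundle are the maps $w(x)=a+I_xb$. Since $\eta$ is invariant under the antipodal map, $b=0$. Hence $du=0$, and $N$ contains a twistor line.
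\end{proof}

\begin{corollary}\label{cor:compact}
No hyper-K\"ahler component other than that of the twistor lines is compact. In particular, the twistor lines of a compact connected hyper-K\"ahler manifold form the unique compact component of the manifold of real sections with normal bundle $\mathcal O(1)^{2k}$.
\end{corollary}

\begin{remark}
Theorems \ref{thm:potential} and \ref{thm:max} apply to the components of real sections of $\mathcal M_{DH}$ constructed in \cite{He}. If $g^N$ is positive definite, \eqref{eq:bochner} shows that $\mathcal A$ is subharmonic.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Real sections with the same Higgs bundle}
The mean in Theorem \ref{thm:main} is, up to sign, the mean energy of the twistor lines through the points $s(e^{i\theta})$. The twistor line through $s(0)$ cannot be used in its place.

\begin{proposition}
Let $n=4$. There are real sections $r$ of $\mathcal M_{DH}$, not twistor lines, whose energy is respectively smaller than, equal to and larger than the energy of the twistor line through $r(0)$.
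\end{proposition}

\begin{proof}
Let $p$ be the rank two Higgs bundle of the uniformization of $\Sigma$, and let $z$ be $I_1$-holomorphic coordinates centred at $p$. The sections near its twistor line have holomorphic coordinates $(z,w)=\big(z(u(0)),\overline{z(u(\infty))}\big)$. The real structure acts by $(z,w)\mapsto(\bar w,\bar z)$, and the twistor lines are given by $w=\bar z$. The energy is a holomorphic function $h(z,w)$ which is real for $w=\bar z$.

For small $a\neq0$ let $s_a$ be the section $(a,-\bar a)$, with associated map $u_a$. The real structure exchanges $s_a$ and $s_{-a}$. Hence $r_a=s_a\otimes s_{-a}$ is a real section of rank four, and $r_a(\lambda)$ is the $\lambda$-connection of the harmonic bundle $u_a(\lambda)\otimes u_{-a}(\lambda)$.

We check that $r_a$ is irreducible. To first order $u_{\pm a}(x)=\pm I_xb$, where $I_1b=a$. So $u_a(x)$ and $u_{-a}(x)$ are distinct points near $p$. Their monodromies are close to a Fuchsian representation and hence Zariski dense. They are not conjugate in $\mathrm{PSL}(2,\C)$, because $H^1(\Sigma,\Z/2)$ acts freely at $p$. By Goursat's lemma they are jointly Zariski dense in $\SL(2,\C)\times\SL(2,\C)$, and their tensor product is irreducible.

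If $r_a$ were a twistor line, then $\Lambda^2(u_a\otimes u_{-a})=\Sym^2u_a\oplus\Sym^2u_{-a}$ would be independent of $\lambda$. The map $u_a$ would take finitely many values and so be constant, which it is not.

By \eqref{eq:energy}, $\mathcal E(s\otimes s')=2\mathcal E(s)+2\mathcal E(s')$. The energy of $r_a$ minus that of the twistor line through $r_a(0)$ is therefore the real number
\[
2\big(h(a,-\bar a)+h(-a,\bar a)-h(a,\bar a)-h(-a,-\bar a)\big)=-8\sum_{i,j}\frac{\partial^2h}{\partial z_i\partial w_j}(0)\,a_i\bar a_j+O(|a|^4).
\]
The sum on the right is the Levi form of $-\mu/2\pi$ at the fixed point $p$. It is indefinite, because the circle acts on $T_p\mathcal M_{SD}=H^0(K^2)\oplus H^1(K^{-1})$ with weights $2$ and $-1$; see \cite[\S7]{Hi87}, and \cite{BBHR} for the second variation of $\mathcal E$ at general fixed sections. So the difference takes both signs, and hence the value zero, on every small sphere $|a|=\epsilon$.
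\end{proof}

\subsection{Complete families from monopoles}
One may ask whether compactness can be replaced by completeness in Corollary \ref{cor:compact}. We do not know this for smooth $M$. For orbifolds it fails, as we now deduce from the twistor description of monopoles due to Atiyah and Hitchin.

Let $\Sigma$ have genus one. The moduli space of rank one solutions of the self-duality equations is a flat manifold $\mathbb H/\Lambda$ with $\Lambda\cong\Z^2$. Let $Z_1$ be its twistor space. All solutions are direct sums of rank one solutions, and the normalised Deligne--Hitchin moduli space for $\GL(n,\C)$ is the fibrewise symmetric product $\Sym^nZ_1$. In this subsection sections may meet its singular locus.

Let $Y$ be the twistor space of $\R^3\times S^1$. Its fibres are copies of $\C\times\C^*$, and the half turn $\iota$ of the circle acts by $-1$ on $\C^*$. We use the following facts about the moduli space $M_n$ of framed $\SU(2)$-monopoles of charge $n$; see \cite[Chapters 2--6]{AH}, \cite{Do84} and \cite{HMM}.
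\begin{enumerate}
\item $M_n$ is a complete hyper-K\"ahler manifold of dimension $4n$. The fibres of its twistor space $Z(M_n)$ are spaces of based rational maps $p/q$ of degree $n$.
\item Sending $p/q$ to $\sum_{q(\beta)=0}(\beta,p(\beta))$ defines a holomorphic map $Z(M_n)\to\Sym^nY$. Where $q$ has simple zeros it is a local biholomorphism, and it matches the twisted symplectic forms up to a constant factor.
\item This map takes the twistor line of a monopole to a lift of its spectral curve to $Y$. The lift is invariant under $\tau$ or under $\iota\circ\tau$.
\end{enumerate}

\begin{proposition}
Let $\Sigma$ have genus one, let $n\geq2$ and let $0\ne\ell\in\Lambda$. There is a holomorphic map $Z(M_n)\to\Sym^nZ_1$ over $\C P^1$, depending on $\ell$, which takes every twistor line of $M_n$ to a real section. On a dense open set it is a local biholomorphism which matches the twisted symplectic forms up to a constant factor. Monopoles with irreducible spectral curve give sections which are not twistor lines.
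\end{proposition}

\begin{proof}
After rescaling, $\mathbb H/2\ell\Z$ is the hyper-K\"ahler manifold $\R^3\times S^1$. Its projection to $\mathbb H/\Lambda$ induces a holomorphic covering $Y\to Z_1$. This covering respects the real structures, respects the symplectic forms up to a constant factor, and is invariant under $\iota$. Compose its $n$-th symmetric power with the map in (2). The resulting sections are real by (3). The composite is a local biholomorphism wherever the $n$ zeros of $q$ are distinct and give distinct points of $Z_1$.

If such a section is a twistor line, the lifted spectral curve lies over a finite union of twistor lines of $Z_1$. It is then a union of $n$ twistor lines of $Y$, counted with multiplicity, so the spectral curve is not irreducible.
\end{proof}

Thus the twistor construction, applied to this family of real sections of $\Sym^nZ_1$, returns the complete monopole metric in place of the flat one. For $n=2$ the centred part of this metric is that of Atiyah and Hitchin.

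\end{document}
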